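# Finitely many zeta functions detect a Riemannian isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornelissen and de Jong proved that a diffeomorphism $X\to Y$ of closed Riemannian manifolds is an isometry if and only if it preserves two families of zeta functions indexed by $C^\infty(Y)$. They asked whether a finite index set, depending only on topological data, suffices. We prove that a finite set always suffices, with cardinality bounded in terms of $\dim Y$ alone. The criterion applies to all smooth maps and needs no assumption on curvature, topology or spectrum. The set itself cannot in general be chosen independently of the metric.

## 1. Introduction

Manifolds are smooth, closed, connected and of positive dimension, and functions are real. Let $\psi_n$ be an orthonormal eigenbasis of the Laplacian $\Delta_X\ge0$, with eigenvalues $\lambda_n$. For $f\in C^\infty(X)$ put

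$$\zeta_{X,f}(s)=\sum_{\lambda_n>0}\lambda_n^{-s}\int_Xf\psi_n^2,\qquad \tilde\zeta_{X,f}(s)=\operatorname{Tr}\big(f[\Delta_X,f]\Delta_X^{-s}\big)=\zeta_{X,|df|^2}(s).$$

The last equality is proved in [CdJ]. For a smooth map $\varphi:X\to Y$ and $f\in C^\infty(Y)$, write $f^*=f\circ\varphi$ and consider the conditions

$$\text{(a)}\quad \zeta_{X,f^*}=\zeta_{Y,f},\qquad\qquad\text{(b)}\quad\tilde\zeta_{X,f^*}=\tilde\zeta_{Y,f}.$$

### Previous results

The main theorem of Cornelissen and de Jong [CdJ] says that a diffeomorphism $\varphi$ is an isometry if and only if (a) and (b) hold for all $f$. They note that a countable dense set $A$ of functions is enough, and write:

> "We do not know whether it is possible to pick a *finite* set $A$, depending only on some topological characteristics of the manifold."

They also show that (a) for all $f$ suffices when the spectrum is simple. For simple spectrum, Wang, Wyman and Xi [WWX] reconstruct the metric from the local Weyl counting function at all points, also on manifolds with boundary. All these results use infinitely many test functions, and I know of no earlier result with finitely many.

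Finiteness theorems in neighbouring problems rely on a priori bounds. Bates [Ba] and Portegies [Po] bound the number of eigenfunctions needed to embed a manifold in terms of dimension, Ricci curvature, injectivity radius and volume. Harrach [Ha] determines a conductivity from finitely many measurements within a finite-dimensional family.

### New results

**Theorem 1.** *For each $d\ge1$ there is a number $N(d)$ with the following property. For every Riemannian $d$-manifold $Y$ there is a set $A\subset C^\infty(Y)$ with $|A|\le N(d)$ such that, for every Riemannian manifold $X$ and every smooth map $\varphi:X\to Y$, the following are equivalent:*

1. *(a) and (b) hold for all $f\in A$;*
2. *$\varphi$ is an isometry of $X$ onto $Y$.*

*Moreover, (b) is needed for at most $2d(3d+11)$ of the functions, and only as an equality of residues at $s=d/2$.*

In fact a bounded number of real numbers suffices. We use three kinds of scalar conditions on $(X,\varphi)$.

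* An *integral condition* is $\int_Xf^*=\int_Yf$, for some $f\in C^\infty(Y)$.
* An *energy condition* is $\int_X\operatorname{tr}\varphi^*h=\int_Y\operatorname{tr}h$, for some auxiliary Riemannian metric $h$ on $Y$. The traces are taken with the given metrics of $X$ and $Y$.
* A *trace condition* is $\operatorname{Tr}(\omega^*\theta(\Delta_X))=\operatorname{Tr}(\omega\,\theta(\Delta_Y))$, for some $\omega\in C^\infty(Y)$ and some rational function $\theta(\lambda)=O(\lambda^{-d})$ without poles in $[0,\infty)$.

**Theorem 2.** *For each $d\geq 1$ there is a number $N_0(d)$ with the following property. For every Riemannian $d$-manifold $Y$ there are at most $N_0(d)$ integral conditions, four energy conditions and three trace conditions such that every smooth map from a Riemannian $d$-manifold to $Y$ satisfying them is an isometry.*

Taking $\varphi=\mathrm{id}$, every metric is singled out among all smooth metrics on the same manifold by $N_0(d)+7$ such numbers. I do not compute $N_0(d)$. The next result limits possible improvements.

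**Proposition 3.**

1. *Any set $A$ as in Theorem 1 has at least $d$ elements.*
2. *Let $M$ admit a homogeneous metric, as spheres and tori do. For every finite $A\subset C^\infty(M)$ there are metrics $g\neq g'$ such that $\mathrm{id}:(M,g')\to(M,g)$ satisfies (a) and (b) for all $f\in A$.*

So the question of [CdJ] has a positive answer for the size of $A$, and in general a negative answer for the set $A$ itself.

### Method

Let $\nu=\varphi_*\mathrm{vol}_X-\mathrm{vol}_Y$. An exact trace identity bounds the failure of $\varphi$ to intertwine the Laplacians by a weak norm of $\nu$, weighted to decay exponentially away from a base point (§§4–5). That failure in turn controls a stronger norm of $\nu$ with a larger weight (§§6–7). The two bounds force $\nu=0$ once finitely many moments of $\nu$ near the base point vanish. We work at a scale where $Y$ is almost Euclidean, so the number of moments depends only on $d$.

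We use Nash's embedding theorem [Na] and the exponential weights of Combes and Thomas [CT]. Solutions with spanning gradients and Hessians (§6) are a known tool for recovering coefficients; see Bal and Uhlmann [BU]. The positivity in §5 is related to the convexity used in [Ha].

## 2. Reductions

**Theorem 2 implies Theorem 1.** Isometries clearly satisfy (a) and (b). By [Na], every smooth metric $h$ on $Y$ is a sum $\sum_i dF_i\otimes dF_i$ with $d(3d+11)/2$ smooth functions $F_i$. Then $\operatorname{tr}\varphi^*h=\sum_i|dF_i^*|^2$. Let $A$ consist of the constant $1$, the functions $f$ and $\omega$ from Theorem 2, and the $F_i$ for its auxiliary metrics.

Condition (a) for $1$ gives $\dim X=d$, by Weyl's law. The residue of $\zeta_{X,u}$ at $d/2$ is $(4\pi)^{-d/2}\Gamma(d/2)^{-1}\int_Xu$ (see [CdJ, §2]). Hence the residues in (a) give the integral conditions, and those in (b) give the energy conditions.

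By uniqueness of Dirichlet coefficients, (a) for $\omega$ matches the contributions of each positive eigenvalue to the two sides of a trace condition. The zero eigenvalue contributes $\int_X\omega^*/\operatorname{vol}X$ and $\int_Y\omega/\operatorname{vol}Y$, and these agree by the residue formula. ∎

**Proof of Proposition 3.** We use that an isometry which fixes a nonempty open set pointwise is the identity.

(1) Suppose $|A|<d$. The map $(f)_{f\in A}$ has constant rank less than $d$ on some small ball. Choose a nonzero vector field supported in that ball and tangent to the fibres. Its flow contains a diffeomorphism of $Y$ that fixes every $f\in A$ and is not an isometry.

(2) Let $g_0$ be homogeneous. Take $n=2|A|+1$ nonzero vector fields $Z_i$ supported in small disjoint balls. Let $g_t$ be the pullback of $g_0$ by the time-one flow of $\sum t_iZ_i$. For small $t\in\mathbb R^n$ these metrics are pairwise distinct.

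Each $g_t$ is homogeneous, so the squares of an orthonormal basis of any eigenspace sum to a constant. Therefore

$$\zeta_{g_t,u}=\frac{\zeta_{g_0,1}}{\operatorname{vol}(g_0)}\int u\,d\mathrm{vol}_{g_t}.$$

Thus the zeta functions in question depend only on the $2|A|$ numbers $\int f\,d\mathrm{vol}_{g_t}$ and $\int|df|^2_{g_t}d\mathrm{vol}_{g_t}$. A continuous map from a ball in $\mathbb R^n$ to $\mathbb R^{n-1}$ is not injective. ∎

**Theorem 2 for $d=1$.** Scale so that $Y=\mathbb R/2\pi\mathbb Z$. Impose the integral conditions for $1,\cos,\sin$ and the energy condition for the metric of $Y$. Then $X$ has length $2\pi$, and $u=e^{i\varphi}$ has mean zero and satisfies $\int|u'|^2=\int|u|^2$. Equality in Wirtinger's inequality gives $u=c_1e^{ix}+c_2e^{-ix}$. Since $|u|=1$, one coefficient vanishes, and $\varphi$ is an isometry. ∎

The rest of the paper proves Theorem 2 for $d\ge2$.

## 3. Scale and weights

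Put $q=d+3$ and $m=2q+1$. Write $g$ for the metric of $Y$ and $\Delta=\Delta_Y$. **Constants $c,C>0$, and those implicit in $\asymp$, depend only on $d$.**

### Rescaling

Theorem 2 is unaffected if the metrics of $X$ and $Y$ are multiplied by the same constant. Multiply them by $\Lambda^4$. For all sufficiently large $\Lambda$, depending on $Y$, the following hold.

* The injectivity radius exceeds $\Lambda$, and $\|g_{ij}-\delta_{ij}\|_{C^{50m}}\le\Lambda^{-1}$ in normal coordinates on every ball of radius $\Lambda$.
* The diameter is at most $\Lambda^3$.
* For every $p\in Y$,
$$\int_Y(1+\operatorname{dist}(p,y))^{-d-1}dy\le C.\tag{1}$$

To see (1), note that balls of radius at most $r_0\Lambda^2$ have at most twice the Euclidean volume, where $r_0>0$ depends on the original metric. The complement of $B(p,r_0\Lambda^2)$ contributes $O_Y(\Lambda^{-2})$ to the integral. We also take $\Lambda$ larger than certain constants depending only on $d$.

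Let $\mathcal N\subset Y$ be a maximal $1$-separated set. Then (1) also holds with the integral replaced by a sum over $\mathcal N$. Choose a partition of unity $\chi_y\in C_c^\infty(B(y,2))$, $y\in\mathcal N$, with derivatives up to order $20m$ bounded by $C$. The function

$$r_p=\sum_{y\in\mathcal N}\operatorname{dist}(p,y)\chi_y$$

takes values in $[0,\Lambda^3]$ and differs from $\operatorname{dist}(p,\cdot)$ by at most $2$. Its derivatives of orders $1,\dots,20m$ are bounded by $C$.

### Weighted norms

Put $\tau(\lambda)=(1+\lambda)^{-1}$ and $T=\tau(\Delta)$. For a smooth $\omega>0$ define

$$\|u\|_s=\|(1+\Delta)^{s/2}u\|_{L^2(Y)},\qquad\|u\|_{s,\omega}=\|\omega^{1/2}u\|_s .$$

We use only integers $|s|\le4m$. For $s\geq0$, local elliptic estimates show that $\|u\|_s^2$ is uniformly equivalent to the sum of the squared coordinate $H^s$ norms of the $\chi_yu$. Negative $s$ are handled by duality. So Sobolev embeddings and bounds for differential operators hold with constants depending only on $d$. In particular $\|u\|_{C^3}\le C\|u\|_q$. Brackets $\langle\cdot,\cdot\rangle$ denote the Sobolev duality pairing on $Y$.

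Call $\omega$ *admissible* if $|\nabla^j\log\omega|\le\kappa_0$ for $1\le j\le20m$.

**Lemma 4.** *If $\kappa_0=\kappa_0(d)$ is small enough, every admissible $\omega$ satisfies*

$$\|T^ju\|_{s+2j,\omega}\asymp\|u\|_{s,\omega}\qquad(j\geq0;\ |s|,|s+2j|\le4m).\tag2$$

*Moreover, for $0\le i,j\le2m$ and $u,v\in H^{-i-j}$,*

$$\langle T^iu,\omega T^ju\rangle\ge c\|u\|^2_{-i-j,\omega},\qquad|\langle T^iu,\omega T^jv\rangle|\le C\|u\|_{-i-j,\omega}\|v\|_{-i-j,\omega}.\tag3$$

*Proof.* Let $S=1+\Delta$. Every term of the differential operator $\omega^{1/2}S^j\omega^{-1/2}-S^j$ contains a derivative of $\log\omega$. Its norm $H^{s+2j}\to H^s$ is therefore at most $C\kappa_0$. This gives (2).

For the lower bound in (3), assume $i\ge j$ and put $w=\omega^{1/2}T^iu$. Then

$$\langle T^iu,\omega T^ju\rangle=\langle w,\omega^{1/2}S^{i-j}\omega^{-1/2}w\rangle\ge\tfrac12\|w\|^2_{i-j},$$

and (2) applies. For the upper bound, estimate the pairing by $\|T^iu\|_{i-j,\omega}\|T^jv\|_{j-i,\omega}$ and use (2). ∎

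Fix $\sigma=\sigma(d)\in(0,1)$ such that all the weights $e^{2\sigma r_p}$ are admissible. Fix a base point $o\in Y$ and put

$$a=e^{-\kappa r_o},\qquad W=(1+\kappa r_o)^{d+1},\qquad b=a/W.$$

Here $\kappa=\kappa(d)\in(0,\sigma]$ is so small that $a$ and $b$ are admissible. By (1), $\int_YW^{-1}\le C$ and $\sum_{\mathcal N}W^{-1}\le C$. Finally put

$$\varepsilon=\frac{\kappa}{200(d+1)},\qquad\gamma(\lambda)=\frac1{\varepsilon^2+\lambda}.$$

Thus $\tau\le\gamma\le C\tau$ on $[0,\infty)$.

Write $k_X$ and $k_Y$ for the integral kernels of $k(\Delta_X)$ and $k(\Delta)$. For $k\in\{\tau^q,\tau^m\}$ and $i,j\le3$ we have

$$|\nabla_y^i\nabla_{y'}^jk_Y(y,y')|\le Ce^{-\sigma\operatorname{dist}(y,y')},\qquad|\nabla_y^i\nabla_{y'}^j(\gamma k)_Y(y,y')|\le C.\tag4$$

For the first bound, apply (2) with $\omega=e^{2\sigma r_{y'}}$ to the derivatives of the Dirac mass at $y'$, whose $\|\cdot\|_{-q,\omega}$ norms are bounded, and use Sobolev embedding. For the second, take $\omega=1$ and use $\|\gamma(\Delta)\|\le\varepsilon^{-2}$. The same argument shows that these derivatives are continuous.

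### The two defects of a map

Let $\varphi:X\to Y$ be smooth, with $\dim X=d$. Put $\mu=\varphi_*\mathrm{vol}_X$ and $\nu=\mu-\mathrm{vol}_Y$. Taking $C^j$ norms in normal coordinates at $y$, define

$$|\nu|_{j,y}=\sup\Big\{\int\eta\,d\nu:\ \eta\in C_c^\infty(B(y,2)),\ \|\eta\|_{C^j}\le1\Big\},\qquad Q=\sum_{y\in\mathcal N}a(y)\,|\nu|_{3,y}^2<\infty.$$

The second defect is the operator $Lu=\Delta_X(u^*)-(\Delta u)^*$. With $\psi_n,\lambda_n$ the eigendata of $X$, put

$$e_n=\varphi_*(\psi_n\mathrm{vol}_X)\in H^{-d}(Y),\qquad\rho_n=(\lambda_n-\Delta)e_n,\qquad U_n=\gamma(\Delta)\rho_n.$$

Then

$$\langle\rho_n,u\rangle=\int_X\psi_n\,Lu.\tag5$$

We impose the conditions of Theorem 2 as they are needed. Their choice never depends on $(X,\varphi)$. First **impose the integral condition for $1/W$ and the energy condition for $g/W$**. They give

$$\int_X\frac{1+|d\varphi|^2}{W^*}\le C.\tag6$$

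## 4. A trace identity

Let $\omega\in\{a,b\}$, $k\in\{\tau^q,\tau^m\}$ and $l\in\{k,\gamma k\}$. Put

$$\hat k(x,x')=k_X(x,x')-k_Y(\varphi x,\varphi x'),\qquad I_\omega(k,l)=\iint_{X\times X}\omega^*(x)\,\hat k(x,x')\,\hat l(x,x').$$

Square brackets denote divided differences. Define

$$P_\lambda(\alpha,\beta)=k[\alpha,\lambda,\beta]\,l(\beta)+l[\alpha,\lambda,\beta]\,k(\beta).$$

For a finite sum $P(\alpha,\beta)=\sum_i p_i(\alpha)\tilde p_i(\beta)$, let $P^\omega=\sum_ip_i(\Delta)\,\omega\,\tilde p_i(\Delta)$. Matrix elements in an eigenbasis show that this operator depends only on $P$.

All divided differences below are such finite sums. This follows from the Leibniz rule and the formulas $\gamma[\alpha,\beta]=-\gamma(\alpha)\gamma(\beta)$ and $\gamma[\alpha,\lambda,\beta]=\gamma(\alpha)\gamma(\lambda)\gamma(\beta)$, which also hold for $\tau$. In particular, with all summation indices at least $1$,

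$$\tau^j[\lambda,\beta]=-\sum_{i_2+i_3=j+1}\tau(\lambda)^{i_2}\tau(\beta)^{i_3},\qquad\tau^j[\alpha,\lambda,\beta]=\sum_{i_1+i_2+i_3=j+2}\tau(\alpha)^{i_1}\tau(\lambda)^{i_2}\tau(\beta)^{i_3}.\tag7$$

**Lemma 5.** *Given $(\omega,k,l)$, one further condition of each of the three kinds implies*

$$I_\omega(k,l)+\sum_n\langle\rho_n,P_{\lambda_n}^\omega\rho_n\rangle=\iint\omega(y)k_Y(y,y')l_Y(y,y')\,d\nu(y)\,d\nu(y').\tag8$$

*The right side is at most $CQ$.*

*Proof.* Call a quantity *affine* if it has the form

$$\text{const}+\int_Xf^*+\int_X\operatorname{tr}\varphi^*H,$$

where the constant, the smooth function $f$ and the smooth symmetric $2$-tensor $H$ on $Y$ do not depend on $(X,\varphi)$.

Let $K$ be a pseudodifferential operator on $Y$ of order at most $-4q$. We claim that

$$\sum_n\langle e_n,Ke_n\rangle=\int_XK(\varphi x,\varphi x)\,dx,\qquad\sum_n\lambda_n\langle e_n,Ke_n\rangle=\int_X\operatorname{tr}\varphi^*\big(d_yd_{y'}K|_{y=y'}\big).\tag9$$

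For a smooth kernel $u(y)v(y')$ these are Parseval's identities for $\int u^*v^*$ and $\int\langle du^*,dv^*\rangle$. In general, expand $K(y,y')=\sum_j(K\phi_j)(y)\phi_j(y')$ in an orthonormal eigenbasis with $\Delta\phi_j=\alpha_j\phi_j$. We have $\|K\phi_j\|_{C^1}\|\phi_j\|_{C^1}=O((1+\alpha_j)^{-q})$, which is summable. This proves (9), with absolute convergence.

The diagonal restrictions in (9) are smooth. Indeed, they are locally fibre integrals of symbols of order less than $-d$, and these can be differentiated in the base variable any number of times. So both sums in (9) are affine.

Now expand $\hat k\hat l$ into four terms.

*The term $k_Xl_X$* contributes $\operatorname{Tr}(\omega^*(kl)(\Delta_X))$.

*The term $k_Yl_Y$* contributes $\iint\omega k_Yl_Y\,d\mu\,d\mu$. Substitute $\mu=\mathrm{vol}_Y+\nu$. The result is the right side of (8) plus an affine quantity, because the terms linear in $\nu$ integrate the smooth diagonals of $\omega\,(kl)(\Delta)$ and $k(\Delta)\,\omega\,l(\Delta)$.

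*The term $k_Xl_Y$* contributes $-\sum_nk(\lambda_n)\langle e_n,\omega\,l(\Delta)e_n\rangle$. Newton's interpolation formula reads

$$k(\lambda)=\big(k(\alpha)-\alpha k[\alpha,\beta]\big)+\lambda\,k[\alpha,\beta]+(\lambda-\alpha)(\lambda-\beta)\,k[\alpha,\lambda,\beta].$$

Multiply it by $l(\beta)$ and apply $(\cdot)^\omega$. This gives

$$k(\lambda_n)\langle e_n,\omega\,l(\Delta)e_n\rangle=\langle e_n,K_0e_n\rangle+\lambda_n\langle e_n,K_1e_n\rangle+\big\langle\rho_n,(k[\alpha,\lambda_n,\beta]\,l(\beta))^\omega\rho_n\big\rangle,$$

where $K_0$ and $K_1$ are fixed operators of order at most $-4q$. By (9), the first two terms have an affine sum over $n$. The fourth term, $k_Yl_X$, is treated in the same way.

Altogether, the left side of (8) minus the right side equals $\operatorname{Tr}(\omega^*(kl)(\Delta_X))$ plus an affine quantity, given by some $f$ and $H$. Impose the trace condition for $(\omega,kl)$, the integral condition for $f$, and the energy condition for $H+tg/W$, with $t$ so large that this tensor is a metric. The energy condition for $g/W$ already holds. Hence the difference has the same value as for $(X,\varphi)=(Y,\mathrm{id})$. There $\hat k$, $\rho_n$ and $\nu$ all vanish. This proves (8).

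To bound the right side, insert the partition of unity in both variables. By (4), $\omega\le a$ and $\kappa\le\sigma$, it is at most

$$C\sum_{y,y'\in\mathcal N}e^{-\sigma\operatorname{dist}(y,y')/2}\;a(y)^{1/2}|\nu|_{3,y}\;a(y')^{1/2}|\nu|_{3,y'}.$$

By (1) and Schur's test, this is at most $CQ$. ∎

**Impose the conditions of Lemma 5 for the three triples**

$$(a,\tau^q,\tau^q),\qquad(a,\tau^m,\tau^m),\qquad(b,\tau^m,\gamma\tau^m).$$

We now have four integral, four energy and three trace conditions. Only integral conditions will be added.

## 5. The measure defect controls the operator defect

Write $\tau_n=\tau(\lambda_n)$ and

$$D=\sum_n\tau_n\|\rho_n\|^2_{-m,a},\qquad D'=\sum_n\tau_n\|U_n\|^2_{-m,b}.$$

**Lemma 6.** *The nonnegative quantities $D$, $I_a(\tau^m,\tau^m)$ and $D'$ are all at most $CQ$.*

*Proof.* First use (8) for $(a,\tau^j,\tau^j)$ with $j\in\{q,m\}$. By (7),

$$\langle\rho_n,P^a_{\lambda_n}\rho_n\rangle=2\sum_{i_1+i_2+i_3=j+2}\tau_n^{i_2}\langle T^{i_1}\rho_n,aT^{i_3+j}\rho_n\rangle.$$

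By (3), every summand is nonnegative, and those with $i_2=1$ are at least $c\tau_n\|\rho_n\|^2_{-2j-1,a}$. Also $I_a(\tau^j,\tau^j)\ge0$. So $j=q$ gives $D\le CQ$, and $j=m$ gives $I_a(\tau^m,\tau^m)\le CQ$. It follows that $D'$ is finite, since on the compact manifold $Y$ all weights define equivalent norms.

Now take $(\omega,k,l)=(b,\tau^m,\gamma\tau^m)$. We bound both terms on the left of (8) from below.

*The sum over $n$.* The Leibniz rule gives

$$P_\lambda=\gamma(\lambda)\gamma(\alpha)\gamma(\beta)k(\beta)^2+k(\beta)\Big((\gamma(\alpha)+\gamma(\beta))\,k[\alpha,\lambda,\beta]-\gamma(\alpha)\gamma(\lambda)\,k[\lambda,\beta]\Big).$$

The first term contributes $\gamma(\lambda_n)\langle U_n,bT^{2m}U_n\rangle$. By (7), the rest contributes a bounded number of terms $\langle T^iU_n,bT^j\rho_n\rangle$, with $i,j\le2m$, $i+j\ge m$ and coefficients of size at most $C\tau_n$.

Since $W^{-1/2}$ and its derivatives are bounded, $\|\rho_n\|_{-m,b}\le C\|\rho_n\|_{-m,a}$. So (3) yields

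$$\langle\rho_n,P^b_{\lambda_n}\rho_n\rangle\ge c\tau_n\|U_n\|^2_{-2m,b}-C\tau_n\|U_n\|_{-m,b}\|\rho_n\|_{-m,a}.$$

Iterating the identity $U_n=T\rho_n+(1-\varepsilon^2)TU_n$ and using (2), we get

$$\|U_n\|_{-m,b}\le C\|\rho_n\|_{-m,a}+C\|U_n\|_{-2m,b}.$$

Summing over $n$ and absorbing the mixed term gives

$$\sum_n\langle\rho_n,P^b_{\lambda_n}\rho_n\rangle\ge cD'-CD.\tag{10}$$

*The term $I_b(k,l)$.* Fix $x\in X$ and put $F=k_Y(\varphi x,\cdot)$. Then

$$\hat l(x,\cdot)=\gamma(\Delta_X)\hat k(x,\cdot)+z_x,\qquad z_x=\gamma(\Delta_X)F^*-(\gamma(\Delta)F)^*.$$

The Fourier coefficients of $z_x$ are

$$\int_X\psi_nz_x=\big\langle(\gamma(\lambda_n)-\gamma(\Delta))e_n,F\big\rangle=-\gamma(\lambda_n)\,(T^mU_n)(\varphi x).$$

Since $\gamma(\Delta_X)\ge0$, the Cauchy–Schwarz inequality gives

$$I_b(k,l)\ge-I_a(k,k)^{1/2}\Big(\sum_n\gamma(\lambda_n)^2\int_Y\frac{b^2}a|T^mU_n|^2d\mu\Big)^{1/2}.$$

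Now $b^2/a=b/W$, and $\int W^{-1}d\mu\le C$ by (6). Sobolev embedding and (2) give $\sup_Y b|T^mU_n|^2\le C\|U_n\|^2_{-m,b}$. As $\gamma^2\le C\tau$, we obtain $I_b(k,l)\ge-C\sqrt{QD'}$.

Together with (8) and (10), this gives $cD'\le CQ+C\sqrt{QD'}$. Hence $D'\le CQ$. ∎

## 6. Solutions with a distant source

The bound on $D'$ controls $Lu$ for $u=\gamma(\Delta)F$ in terms of the weight on the support of $F$. We will place $F$ where the weight is large and test $Lu$ where it is small. The next lemma shows that the cost of doing so grows slowly with the distance. Here $\operatorname{div}$ is the divergence on $1$-forms, so that $\Delta=-\operatorname{div}d$.

**Lemma 7.** *Let $\ell=\operatorname{dist}(p,y)$ satisfy $\ell\geq4$ and $e^{3\varepsilon\ell}\le\sqrt\Lambda$. There are functions $F_J\in C^\infty_c(B(p,1))$, indexed by multi-indices $|J|\le4$, with $\|F_J\|_{C^m}\le C$ and the following property. Put $u_J=\gamma(\Delta)F_J$. For every smooth $1$-form $V$ compactly supported in $B(y,3)$ there are $v_J\in C_c^\infty(B(y,3))$ with*

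$$\sum_Jv_J\,du_J=V,\qquad\operatorname{Sym}\sum_Jdv_J\otimes du_J=0,\qquad\|v_J\|_{C^1}\le Ce^{12\varepsilon\ell}\|V\|_{C^2}.$$

*Proof.* **Step 1: a Euclidean estimate.** For $j=0,1,2$ put

$$G_j(t)=\int_0^\infty(2s)^{-j}(4\pi s)^{-d/2}e^{-t^2/(4s)-\varepsilon^2s}\,ds.$$

Restricting to $t/(2\varepsilon)\le s\le t/\varepsilon$ shows that $G_j(t)\ge ce^{-2\varepsilon t}$ for $t\ge1$. The function $G(\xi)=G_0(|\xi|)$ satisfies $\sum\partial_i^2G=\varepsilon^2G$ on $\mathbb R^d\setminus\{0\}$. It decays exponentially together with its derivatives.

Let $P$ be a real polynomial of degree at most two, with no constant term and with coefficient norm $1$. Write $P=P_0|\xi|^2+P_1+P_2$, where $P_j$ is harmonic and homogeneous of degree $j$. Differentiating under the integral gives, on the sphere $|\xi|=t\geq1$,

$$P(\partial)G=\varepsilon^2P_0\,G_0(t)-P_1(\xi)\,G_1(t)+P_2(\xi)\,G_2(t).$$

By orthogonality of spherical harmonics, the maximum of $|P(\partial)G|$ on this sphere is at least $ce^{-2\varepsilon t}$.

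Given $\xi$ on the sphere, take a great circle through $\xi$ and a maximum point. This uses $d\ge2$. On that circle $P(\partial)G$ is a trigonometric polynomial of degree at most two in the angle. Such polynomials solve a fixed fifth-order differential equation with constant coefficients. Their maximum is therefore controlled by their derivatives of order at most four at any one point. Passing from angular to Cartesian derivatives costs at most a factor $Ct^4$. Hence

$$\max_{|J|\le4}|P(\partial)\partial^JG(\xi)|\ge ce^{-3\varepsilon|\xi|}\qquad(|\xi|\ge1).\tag{11}$$

**Step 2: transfer to $Y$.** Use normal coordinates $\xi$ at $p$. Take a cutoff $\chi$ with uniformly bounded derivatives, equal to $1$ for $3/4\le|\xi|\le\Lambda/2$ and supported in $1/2\le|\xi|\le\Lambda/2+1$. Put $w_J=\chi\,\partial^JG$. Let $F_J$ be the part of $(\varepsilon^2-\sum\partial_i^2)w_J$ supported in the unit ball.

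The metric is $\Lambda^{-1}$-close to Euclidean and $G$ decays exponentially, so

$$\|(\varepsilon^2+\Delta)w_J-F_J\|_q\le C/\Lambda.$$

Applying $\gamma(\Delta)$ gives $\|u_J-w_J\|_{C^3}\le C/\Lambda$. For large $\Lambda$ we have $\chi=1$ on $B(y,3)$. Since $e^{-3\varepsilon\ell}\ge\Lambda^{-1/2}$, the error is negligible in (11). Thus

$$\max_J|P(\partial)u_J|\ge ce^{-3\varepsilon\ell}\quad\text{on }B(y,3).$$

**Step 3: linear algebra.** For $\xi\in B(y,3)$ consider the linear map

$$M(\xi):(c_J)\longmapsto\sum_Jc_J\big(\partial u_J(\xi),\partial^2u_J(\xi)\big)\in\mathbb R^d\oplus\operatorname{Sym}^2\mathbb R^d.$$

Step 2 gives $\|M\|_{C^1}\le C$ and $MM^{\mathsf T}\ge ce^{-6\varepsilon\ell}$. So the smooth right inverse $M^{\mathsf T}(MM^{\mathsf T})^{-1}$ has $C^1$ norm at most $Ce^{12\varepsilon\ell}$. Define $(v_J)$ by applying it to $(V,\operatorname{Sym}\partial V)$. Then

$$\sum v_J\,\partial u_J=V,\qquad\sum v_J\,\partial^2u_J=\operatorname{Sym}\partial V.$$

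Differentiating the first identity, symmetrizing, and subtracting the second gives $\operatorname{Sym}\sum dv_J\otimes du_J=0$. ∎

## 7. Proof of Theorem 2

Put $\Theta(y)=Q^{1/2}a(y)^{-1/2}W(y)^{-1}$.

**Step 1: derivatives of $\nu$.** We claim that for every $y\in Y$ and every smooth $1$-form $V$ compactly supported in $B(y,3)$,

$$\Big|\int\operatorname{div}V\,d\nu\Big|\le C\,\Theta(y)\|V\|_{C^2}.\tag{12}$$

Let $p,\ell,u_J,v_J$ be as in Lemma 7. The vanishing of $\operatorname{Sym}\sum dv_J\otimes du_J$ has two consequences. On $X$ it gives $\sum\langle du_J^*,dv_J^*\rangle=0$. On $Y$ it gives $\operatorname{div}V=-\sum v_J\Delta u_J$. Integrating by parts on $X$,

$$\sum_J\int_Xv_J^*\,Lu_J=\int\operatorname{div}V\,d\mu=\int\operatorname{div}V\,d\nu.$$

By (5), the $n$-th Fourier coefficient of $Lu_J$ is $\langle U_n,F_J\rangle$. Its absolute value is at most $Cb(p)^{-1/2}\|U_n\|_{-m,b}$. So Lemma 6 gives

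$$\|Lu_J\|^2_{H^{-1}(X)}=\sum_n\tau_n\langle U_n,F_J\rangle^2\le CQ/b(p).$$

By (6), $\|v_J^*\|^2_{H^1(X)}\le CW(y)\|v_J\|_{C^1}^2$. Therefore

$$\Big|\int\operatorname{div}V\,d\nu\Big|^2\le CQ\,e^{24\varepsilon\ell}\,\frac{W(y)}{b(p)}\,\|V\|_{C^2}^2.\tag{13}$$

It remains to choose $p$. If $\operatorname{dist}(y,o)$ exceeds a suitable constant depending only on $d$, then

$$\ell=\frac8\kappa\log W(y)$$

lies between $4$ and $\operatorname{dist}(y,o)$. Since $W\le\Lambda^{4(d+1)}$, our choice of $\varepsilon$ gives $e^{3\varepsilon\ell}\le\Lambda^{96/200}\le\sqrt\Lambda$. Take $p$ at distance $\ell$ from $y$ on a minimizing geodesic to $o$. Then

$$b(p)\ge c\,e^{\kappa\ell}\frac{a(y)}{W(y)},\qquad e^{(24\varepsilon-\kappa)\ell}\le e^{-\kappa\ell/2}=W(y)^{-4},$$

so (13) implies (12). For the remaining $y$, take any $p$ at distance $4$ from $y$. All the weights involved are then $\asymp1$, and (12) follows again.

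**Step 2: test functions of mean zero.** If $\eta\in C_c^\infty(B(y,2))$ and $\int_Y\eta=0$, then

$$\Big|\int\eta\,d\nu\Big|\le C\,\Theta(y)\|\eta\|_{C^2}.\tag{14}$$

To see this, work in normal coordinates at $y$ and put $\tilde\eta=\eta\sqrt{\det g}$. Fix a bump function $\beta$ of integral one in the Euclidean unit ball, and define

$$Z(\xi)=\int_0^1\!\!\int_{\mathbb R^d}z\,\big(\beta(z)\tilde\eta(\xi-tz)-\tilde\eta(z)\beta(\xi-tz)\big)\,dz\,dt.$$

This vector field is compactly supported in $|\xi|<3$ and satisfies $\|Z\|_{C^2}\le C\|\eta\|_{C^2}$. Its Euclidean divergence is $\tilde\eta-\beta\int\tilde\eta=\tilde\eta$. Now apply (12) to the $1$-form dual to $Z/\sqrt{\det g}$.

**Step 3: all test functions.** For each $p\in Y$ choose $\beta_p\in C_c^\infty(B(p,1))$ with $\int_Y\beta_p=1$ and $\|\beta_p\|_{C^2}\le C$. **Impose the integral condition for $\beta_o$.**

Let $y=y_0,y_1,\dots,y_n=o$ be points at unit steps along a minimizing geodesic, the last step possibly shorter. For $\eta\in C_c^\infty(B(y,2))$ with integral $\bar\eta$, write

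$$\eta=(\eta-\bar\eta\beta_{y_0})+\bar\eta\sum_{i<n}(\beta_{y_i}-\beta_{y_{i+1}})+\bar\eta\beta_o.$$

The last term has $\nu$-integral zero, and (14) applies to all the others. Moreover

$$\Theta(y_i)\le C(1+i)^{d+1}e^{-\kappa i/2}\,\Theta(y).$$

Summing over $i$ gives $|\nu|_{2,y}\le C\Theta(y)$. That is, for a constant $C_*=C_*(d)$,

$$a(y)\,|\nu|_{2,y}^2\le C_*\,Q\,W(y)^{-2}\qquad(y\in Y).\tag{15}$$

**Step 4: $Q=0$.** Since $\sum_{\mathcal N}W^{-1}\le C$, we can choose $R$ and $\vartheta>0$, depending only on $d$, such that

$$C_*\sum_{y\in\mathcal N\setminus B(o,R)}W(y)^{-2}\le\frac14,\qquad C_*\vartheta^2\sum_{y\in\mathcal N}W(y)^{-2}\le\frac14.$$

By the Arzelà–Ascoli theorem, the set $\{\eta\in C_c^\infty(B(y,2)):\|\eta\|_{C^3}\le1\}$ has a finite $\vartheta$-dense subset for the $C^2$ norm. These norms are taken in coordinates, so the size of the subset depends only on $d$.

**Impose the integral conditions for these functions, for every $y\in\mathcal N\cap B(o,R)$.** The number of such $y$ is bounded in terms of $d$. This completes the list of conditions, and the total number of integral conditions is at most some $N_0(d)$.

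For $y\in\mathcal N\cap B(o,R)$ we now have $|\nu|_{3,y}\le\vartheta|\nu|_{2,y}$. For all other $y$ we have $|\nu|_{3,y}\le|\nu|_{2,y}$. Inserting (15) in the definition of $Q$ gives $Q\le Q/4+Q/4$. Hence $Q=0$.

**Step 5: $\varphi$ is an isometry.** By Lemma 6, $D=0$. So every $\rho_n$ vanishes, and $L=0$ by (5). Applying this to $u$ and $u^2$ gives

$$|du^*|^2=(|du|^2)^*\qquad(u\in C^\infty(Y)).$$

As $\dim X=\dim Y$, the map $\varphi$ is a local isometry. Its image is open and closed, so it is surjective.

Lemma 6 also gives $I_a(k,k)=0$ for $k=\tau^m$. By continuity, $k_X(x,x')=k_Y(\varphi x,\varphi x')$ everywhere. Suppose $\varphi(x_1)=\varphi(x_2)$. Then $k_X(x_1,\cdot)=k_X(x_2,\cdot)$. Since $k$ has no zeros, $\psi_n(x_1)=\psi_n(x_2)$ for all $n$, and so $x_1=x_2$. Thus $\varphi$ is a bijective local isometry. This proves Theorem 2, and with it Theorem 1. ∎
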